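\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Holomorphic Morse Inequalities on Manifolds with Degenerate Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman's holomorphic Morse inequalities on a compact complex manifold with boundary are known under condition $Z(q)$. We replace this condition by the integrability of an explicit function of the Levi eigenvalues, which is equivalent to the finiteness of Berman's bound for all fiber metrics. This is done for weakly pseudoconvex and weakly pseudoconcave boundaries and for boundaries of Levi corank at most one, hence for all surfaces. For holomorphic sections we treat arbitrary boundaries: on a domain in a compact K\"ahler manifold the inequality holds as soon as the bound stays finite when the curvature is slightly increased. Examples show that the latter statement fails in every degree $1\le q\le n-1$.
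\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the closure of a relatively compact domain with smooth boundary in a complex manifold $X'$ of dimension $n\ge2$. Let $L$ be a holomorphic line bundle defined near $X$, with a smooth fiber metric $\phi$ and curvature form $\Theta=\ddb\phi$. Fix a hermitian metric $\omega$ and a defining function $\rho$, with $-1\le\rho<0$ in the interior of $X$. The Levi form $\cL$ is the restriction of $\ddb\rho$ to $H:=T^{1,0}(\partial X)$. We put $m=n-1$ and $\omega_j=\omega^j/j!$, and give $\partial X$ the measure $d\sigma=|\omega_m\wedge\partial\rho|$. By $h^q(L^k)$ we mean the dimension of the Dolbeault group $H^{0,q}(X,L^k)$ of forms smooth up to the boundary.

For a hermitian form $\gamma$, let $D_q(\gamma)$ be $|\det_\omega\gamma|$ if $\gamma$ has exactly $q$ negative eigenvalues, and zero otherwise. This is a continuous function of $\gamma$. Set
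\begin{equation}\label{I}
I_q(\Theta)=\frac1{(2\pi)^n}\Big(\int_XD_q(\Theta)\,\omega_n+\int_{\partial X}\int_0^\infty D_q(\Theta|_H+t\cL)\,dt\,d\sigma\Big).
\end{equation}
The weak holomorphic Morse inequality is the estimate
\begin{equation}\label{morse}
h^q(L^k)\le k^nI_q(\Theta)+o(k^n).
\end{equation}
Without boundary it is due to Demailly \cite{De}. Bouche \cite{Bo} and Marinescu \cite{Ma} treated convex and concave manifolds under sign conditions on $\Theta$ that suppress the boundary term. Berman \cite{Be} found the boundary term, showed that it is sharp, and proved \eqref{morse} for non-degenerate Levi forms. His proof works under condition $Z(q)$: at every point, $\cL$ has at least $q+1$ negative or at least $n-q$ positive eigenvalues. The recent heat kernel proof of Hsiao, Marinescu and Zhu \cite{HMZ} also assumes $Z(q)$, as do the Morse inequalities for concave domains of Liu, Marinescu and Wang \cite{LMW}.

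Less is known when $Z(q)$ fails. Pseudoconvex domains are treated in \cite[Section 3.5]{MM} when $L$ is positive near the boundary. Fu and Jacobowitz \cite{FJ} consider pseudoconvex domains with a bounded strictly plurisubharmonic function near the boundary. They obtain a bound of order $k^n$ by applying Berman's theorem to a smaller domain. They also prove $h^0(L^k)=O(k^n)$ for pseudoconcave boundaries without germs of complex hypersurfaces. Neither result gives the constant \eqref{I}.

Condition $Z(q)$ is not needed for \eqref{I} to be finite. Let $\mu_1\le\dots\le\mu_m$ be the eigenvalues of $\cL$, put $\mu_0=-\infty$ and $\mu_{m+1}=+\infty$, and define
\[
\kappa_q=\max(\mu_q,-\mu_{q+1},0),\qquad W_q=\frac1{\kappa_q}\prod_{j=1}^m\Big(1+\frac{|\mu_j|}{\kappa_q}\Big),
\]
with $W_q=\infty$ where $\kappa_q=0$. Condition $Z(q)$ says that $\kappa_q>0$ everywhere, i.e.\ that $W_q$ is \emph{bounded}. On the other hand, $I_q$ is finite for every fiber metric on $L$ if and only if $W_q$ is \emph{integrable} (lemma \ref{lem:W}). Our main theorem is the following.

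\begin{thm}\label{main}
Let $0\le q\le n-1$ and suppose that $\int_{\partial X}W_q\,d\sigma<\infty$. Assume that at each point where $Z(q)$ fails, the Levi form either has corank one, or is semi-definite of a fixed sign in a neighborhood. Then $h^q(L^k)$ is finite for all $k$, and \eqref{morse} holds.
\end{thm}

Thus for a weakly pseudoconvex or pseudoconcave boundary, and for any boundary in a surface, \eqref{morse} holds as soon as its right hand side is finite for all fiber metrics. No finite type condition is assumed. We also obtain the strong Morse inequalities (theorem \ref{strong}).

In degree zero we need no assumption on the rank or the signature of $\cL$, and only forms close to $\Theta$ enter the hypothesis.

\begin{thm}\label{sections}
Let $\partial X$ be arbitrary. Suppose that for some $\eps_0>0$
\begin{equation}\label{log}
\int_{\partial X}\int_0^\infty D_0\big((\Theta+\eps_0\omega)|_H+t\cL\big)\log^{n+1}(2+t)\,dt\,d\sigma<\infty .
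\end{equation}
Then \eqref{morse} holds for $q=0$, even for the larger space of square integrable holomorphic sections. If $X'$ is a compact K\"ahler manifold, the logarithmic factor in \eqref{log} may be omitted.
\end{thm}

One cannot take $\eps_0=0$, as the trivial bundle over the product of a disc and a torus shows. In higher degree, finiteness of $I_q$ near $\Theta$ is not enough.

\begin{thm}\label{counter}
For every $n\ge2$ and $1\le q\le n-1$ there are a domain $X$ with Levi-flat boundary in a projective $n$-fold and a hermitian line bundle $L$ with the following properties: $I_q(\Theta)=0$, $I_q$ is finite for all forms uniformly close to $\Theta$, and $h^q(L^k)=\infty$ for all $k\ge1$.
\end{thm}

\begin{rem}
One would like to drop the second assumption of theorem \ref{main} altogether. We do not know whether this is possible. The assumption is empty for $n=2$ and automatic for $(n,q)=(3,1)$ (remark \ref{three}). By theorem \ref{sections} it is unnecessary when $q=0$ and $X'$ is compact K\"ahler.
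\end{rem}

\begin{notation}
The letters $C$ and $c$ denote large and small positive constants that may change from line to line. We write $Q(u)=\|\db u\|^2+\|\db^*u\|^2$. The Laplacian is the operator of this form, i.e.\ it carries the $\db$-Neumann conditions, unless Dirichlet conditions are specified.
\end{notation}

Theorem \ref{main} is proved in the first part. The second part contains the strong inequalities, the proof of theorem \ref{sections} and the examples.

\part{The weak Morse inequalities}

\section{Setup and a sketch of the proof}\label{setup}

A change of $\omega$ or $\rho$ multiplies each $\mu_j$ by a factor between two positive constants. So the integrability of $W_q$ does not depend on these choices.

\begin{lem}\label{lem:W}
(i) If $\gamma$ is a hermitian form on $H_x$ of operator norm at most $A$, then
\[
D_q(\gamma+t\cL)\le 1_{\{t\kappa_q\le A\}}\prod_j(A+t|\mu_j|).
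\]
The integral of the right hand side over $t>0$ is at most $A^nW_q(x)$.

(ii) $W_q$ is integrable if and only if $I_q$ is finite for every smooth fiber metric on $L$.
\end{lem}

\begin{proof}
The $j$th eigenvalue of $\gamma+t\cL$ is within $A$ of $t\mu_j$. This gives (i) and one direction of (ii).

Conversely, let $t\kappa_q(x)\le1$. Let $\gamma$ be equal to $-3$ on the first $q$ eigenvectors of $\cL_x$ and to $3$ on the others. Every $\gamma'$ with $|\gamma'-\gamma|<1$ then satisfies
\[
D_q(\gamma'+t\cL)\ge2^{-m}\prod_j(1+t|\mu_j|).
\]
The pairs $(x,\gamma)$ with $|\gamma|\le3$ form a compact set, and each such $\gamma$ is the curvature on $H_x$ of some fiber metric. Hence there are finitely many metrics such that, for each $(x,t)$, the curvature of one of them can serve as $\gamma'$. Integrating over $t\le1/\kappa_q$, we see that the sum of their boundary integrals is at least $c\int W_q\,d\sigma$.
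\end{proof}

Assume now the hypotheses of theorem \ref{main}. The set $\Sigma=\{\kappa_q=0\}$, where $Z(q)$ fails, is compact and has measure zero. Near a point $x\in\Sigma$ we define a sign $\pm$, a smooth subbundle $S\subset H$ and an integer $p\ge1$.

\begin{itemize}
\item[(a)] If $\cL\ge0$ near $x$, the sign is $+$, $S=0$ and $p=q$.
\item[(b)] If $\cL\le0$ near $x$, the sign is $-$, $S=H$ and $p=m-q$.
\item[(c)] Let $\cL_x$ have corank one and $a$ negative eigenvalues. Then $q\in\{a,a+1\}$ and $\mu=\mu_{a+1}$ is smooth near $x$. If $q=a+1$, then $\mu\ge0$ near $x$, since $\Sigma$ has no interior. The sign is then $+$, and $S$ is the sum of the eigenspaces of $\mu_1,\dots,\mu_a$. If $q=a$, then likewise $\mu\le0$. The sign is $-$, and $S$ belongs to $\mu_1,\dots,\mu_{a+1}$. In both cases $p=1$ and $\kappa_q=|\mu|$.
\end{itemize}

The definitions agree when two cases apply. So $\Sigma$ is a finite disjoint union of compact \emph{pieces}, on each of which the sign, $p$ and the rank of $S$ are constant and one of the three cases applies throughout. Let $N_x$ be the null space of $\cL_x$. A point $x$ close to a piece belongs to $\Sigma$ exactly when $\dim N_x\ge p$.

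We call a smooth real $(1,1)$-form $\gamma$ \emph{$A$-admissible} at $x\in\Sigma$ if every sum of $p$ eigenvalues of $\pm\gamma|_{N_x}$ exceeds $A$. It is \emph{admissible} if this holds with $A=0$. Failure means that $\pm\gamma$ has trace at most $A$ on some $p$-plane in $N_x$, so admissibility is an open condition on $\Sigma$.

\subsection{A sketch of the proof}
The Bergman function estimates of \cite{Be} rest on the subelliptic estimate that comes with $Z(q)$. We use instead the freedom to change the fiber metric, which does not affect $h^q(L^k)$.

The main step is to show that the integrability of $W_q$ bounds the order of contact of complex $p$-dimensional manifolds with a semi-definite boundary (section \ref{contact}). Then $\Sigma$ has a stratification whose strata contain few complex null directions. Correcting $\phi$ along the strata makes $\Theta$ admissible. The corrections have bounded curvature concentrated on small sets, so they hardly change $I_q$ (section \ref{correct}). Finally we add a convex function of $\rho$ supported in a thin layer. This keeps low energy forms away from $\partial X$ and turns the boundary integral into an interior one, to which Demailly's theorem applies (section \ref{layer}).

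\section{Integrability and the order of contact}\label{contact}

In this section $\Omega$ is the pseudoconvex side of a smooth hypersurface through $0\in\C^n$, and $1\le p\le m$. Thus $\kappa_p=\mu_p$.

\begin{prop}\label{order}
If $W_p$ is integrable near $0$, then a defining function of $\Omega$ cannot vanish to order $4n+2$ at $0$ along a $p$-dimensional complex submanifold.
\end{prop}

We need two lemmas. The first says that high order contact persists under a long translation in the missing real direction.

\begin{lem}\label{coord}
Suppose that a defining function vanishes to order $2J\ge2$ at $0$ along a $p$-dimensional complex submanifold. Then there are holomorphic coordinates $(z',z'',w)\in\C^{m-p}\times\C^p\times\C$ in which $\Omega=\{\re w+\psi(z',z'',y)<0\}$, where $y=\im w$, $d\psi(0)=0$ and
\[
|\psi|\le C(|z'|+|z''|^{2J}+y^2).
\]
\end{lem}

\begin{proof}
Straighten the submanifold to $\{z'=0,\,w=0\}$. Then
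\[
\psi(0,z'',y)=O(|z''|^{2J})+y\,a(z'')+O(y^2),\qquad a(0)=0,
\]
and it suffices to arrange that $a=O(|z''|^J)$. Suppose that $a=a_j+O(|z''|^{j+1})$, with $a_j$ homogeneous of degree $1\le j<J$.

Consider the boundary point with $z'=0$, $z''=\tau\xi$ and $y=\pm\tau^{j+1}$. There $\partial_{z''}\psi=O(\tau^{2j})$, so there are complex tangent vectors $\partial/\partial z''_l+O(\tau^{2j})\partial/\partial w$. On these the Levi form is
\[
\pm\tau^{2j-1}\ddb a_j(\xi)+O(\tau^{2j}).
\]
It is non-negative for both signs. Hence $a_j=\re h$ for a holomorphic homogeneous polynomial $h(z'')$. The substitution $w=w^*(1+ih(z''))$ preserves the submanifold and replaces $a$ by $a-\re h+O(|z''|^{j+1})$. We conclude by induction on $j$.
\end{proof}

The second lemma is a local case of the theorem of Di Nezza and Trapani \cite{DT} on contact sets. We include a proof. The basic facts on Monge--Amp\`ere operators used in this section are in \cite{BT}.

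\begin{lem}\label{touch}
Let $v\le u$ be locally bounded plurisubharmonic functions on an open set $D\subset\C^n$, with $u$ smooth and $\cU=\{v<u\}\Subset D$. If $\beta$ is a constant K\"ahler form, then
\[
\int_\cU(\ddb v)^j\wedge\beta^{n-j}\le\int_\cU(\ddb u)^j\wedge\beta^{n-j}.
\]
\end{lem}

\begin{proof}
By Stokes' theorem the two measures have the same mass on a relatively compact neighborhood of $\overline\cU$. So it suffices to prove the opposite inequality on each compact set $E\subset\{v=u\}$.

Put $f=u-v\ge0$ and let $x\in E$. The function $f+C(4s^2-|\cdot-x|^2)$ is non-negative and superharmonic on $B(x,2s)$, with value $4Cs^2$ at $x$. By the weak Harnack inequality, the $L^a$-mean of $f$ over $B(x,s)$ is $O(s^2)$ for some $a>1$. If $x$ is a density point of $E$, H\"older's inequality shows that the $L^1$-mean is $o(s^2)$. Hence the mollifications $v_s$ satisfy $\ddb v_s\to\ddb u$ almost everywhere on $E$. The positive measures $(\ddb v_s)^j\wedge\beta^{n-j}$ converge weakly to $(\ddb v)^j\wedge\beta^{n-j}$. As $E$ is compact, Fatou's lemma gives the claim.
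\end{proof}

\begin{proof}[Proof of proposition \ref{order}]
Suppose the contrary, and use lemma \ref{coord} with $J=2n+1$. Let $r>0$ be small, and put $\eps=r^{2J}$ and $\nu=1/\log(1/r)$. All constants will be independent of $r$. Let $\delta$ be the Euclidean distance to $\partial\Omega$, and define $\cL$ by means of $-\delta$. On $D=\Omega\cap B(0,3r)$ set
\[
u=-\log(\delta/\eps)+r^{-2}|(z,w)|^2,\qquad\alpha=\ddb u,\qquad\beta=r^{-2}\ddb|(z,w)|^2 .
\]
At a point with nearest boundary point $x$, put $t=1/\delta$ and
\[
\alpha_0=\beta+t\cL_x+t^2\,i\partial\delta\wedge\db\delta,
\]
where $\cL_x$ is extended by zero in the normal direction. On a vector $V$ with normal part $V_N$, the form $\alpha-\alpha_0$ is $O(|V|^2+t|V||V_N|)$. Hence, for small $r$,
\begin{equation}\label{alpha}
\tfrac12\alpha_0\le\alpha\le2\alpha_0 .
\end{equation}
We will bound from both sides the Monge--Amp\`ere mass of $u$ on the set where $\alpha$ has $p$ small eigenvalues.

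\smallskip
\emph{Step 1: the cells.} For a small fixed $c_0>0$ and integers $|l|\le c_0r^{-J}$, consider the disjoint open cells
\[
P_l=\{|z'|<c_0\eps,\ |z''|<c_0r,\ |w+\eps-il\eps|<c_0\eps\}.
\]
Their number $P$ is at least $cr^{-J}$. By lemma \ref{coord}, $|\psi|\le\eps/4$ on the concentric cells $2P_l$ of twice the size. So these lie in the set $\{\eps/4\le\delta\le4\eps\}\cap B(0,r)\cap\Omega$, and $u$ is uniformly bounded on them.

\smallskip
\emph{Step 2: a barrier.} Let $0\le\zeta\le1$ be a product of fixed cut-off functions of $|(z,w)|^2/r^2$ and of $\log(\delta/\eps)$, with compact support in $D$ and equal to one on all the $2P_l$. By \eqref{alpha}, the forms $\pm\ddb\zeta$ and $i\partial\zeta\wedge\db\zeta$ are at most $C\alpha$. The function
\[
G=r^{-2\nu}(|z'|^2+\eps^2)^\nu
\]
satisfies $c\le G\le2$ on $D$. Since $\log G$ is plurisubharmonic, $\ddb G\ge G^{-1}i\partial G\wedge\db G$. On the cells, $\ddb G\ge c\nu\eps^{-2}\ddb|z'|^2$. Put $h=\eta\zeta^2(G-3)\le0$. The Cauchy--Schwarz inequality gives $\ddb h\ge\eta(\frac12\zeta^2\ddb G-C\alpha)$. So, for a small fixed $\eta>0$,
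\[
\ddb(u+h)\ge\tfrac12\alpha+\tfrac\eta2\zeta^2\,\ddb G .
\]
Since $|\partial\delta/\partial w|\ge c$, the restriction of this form to a slice $\{z''=\mathrm{const}\}$ of a cell is at least $c\nu\eps^{-2}\ddb(|z'|^2+|w|^2)$. Integrating over the slices gives
\begin{equation}\label{cell}
\int_{P_l}(\ddb(u+h))^{n-p}\wedge\beta^p\ge c\nu^n .
\end{equation}

\smallskip
\emph{Step 3: an envelope.} The following envelope is modelled on those with prescribed singularities studied in \cite{RW}. Let $v$ be the largest plurisubharmonic function on $D$ such that $v\le u$ on $D$ and $v\le u+h$ on the cells. Then $u+h\le v\le u$, and $v=u+h$ on the cells. The open set $\cU=\{v<u\}$ contains the cells and lies in the support of $\zeta$.

By balayage, $(\ddb v)^n$ vanishes on $\cU\setminus\bigcup\overline{P_l}$. Rescale $2P_l$ to a fixed size. As $v$ is uniformly bounded there, the Chern--Levine--Nirenberg inequality bounds the mass of $(\ddb v)^n$ on $\overline{P_l}$ by $C$. The comparison principle gives the first inequality below, and lemma \ref{touch} with \eqref{cell} gives the second:
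\begin{equation}\label{two}
\int_\cU\alpha^n\le CP,\qquad\int_\cU\alpha^{n-p}\wedge\beta^p\ge c\nu^nP .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Let $\frac12\le\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\alpha$ with respect to $\beta$. Then $\alpha^{n-p}\wedge\beta^p\le C\lambda_p^{-1}\alpha^n$. Take $B=C_1\nu^{-n}$ with $C_1$ large. By \eqref{two}, the set $\{\lambda_p>B\}$ carries at most half of the lower bound for the mixed mass. Therefore
\[
\int_{\cU\cap\{\lambda_p\le B\}}\alpha^n\ge c\nu^nP\ge c\nu^nr^{-J}.
\]
On $\cU$ the number $t$ is large, so the normal eigenvalue of $\alpha_0$ is its largest one. By \eqref{alpha}, $\lambda_p\le B$ thus implies $t\mu_p\le A:=2Br^{-2}$. Also, since $t^2|d\delta|=|dt|$,
\[
\alpha^n\le C\prod_j(A+t\mu_j)\,dt\,d\sigma .
\]
By lemma \ref{lem:W}(i), the last integral is at most $CA^n\int W_p\,d\sigma$. Altogether $\nu^nr^{-J}\le C\nu^{-n^2}r^{-2n}$. Since $J=2n+1$, this is false for small $r$.
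\end{proof}

\section{Correcting the fiber metric}\label{correct}

We return to the setting of section \ref{setup}. For a real submanifold $M$, let $T^{1,0}M$ be the space of $(1,0)$-vectors tangent to $M$.

\begin{lem}\label{strata}
On each piece $\Sigma_0$ there is a function $\cM$, with values in a well-ordered set, with the following property. Every $x\in\Sigma_0$ has a neighborhood $U$ and a closed submanifold $M\subset U\cap\partial X$ of positive codimension in $\partial X$ such that, for $y\in\Sigma_0\cap U$,
\begin{itemize}
\item[(i)] $\cM(y)\le\cM(x)$;
\item[(ii)] if $\cM(y)=\cM(x)$, then $y\in M$ and $\dim(T^{1,0}_yM\cap N_y)<p$.
\end{itemize}
\end{lem}

\begin{proof}
In cases (a) and (b), let $\cM$ be Catlin's multitype $(m_1,\dots,m_n)$ of the pseudoconvex side. On that side, $W_q$ is the function called $W_p$ in section \ref{contact}. Multitypes are ordered lexicographically. This is a well-ordering, because once the preceding entries are fixed, an entry has only finitely many possible values below any given bound. We use three statements from the main theorem of \cite[p.~531]{Ca1}.
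\begin{itemize}
\item The multitype satisfies (i).
\item If $m_{n+1-p}<\infty$ at $x$, then the level set of $\cM$ through $x$ lies locally in a submanifold $M$ of holomorphic dimension at most $p-1$. This is (ii).
\item There are coordinates at $x$, possibly formal, in which $\partial^a\db^b\rho(x)=0$ whenever $\sum(a_j+b_j)/m_j<1$.
\end{itemize}
If $m_{n+1-p}=\infty$, truncating these coordinates gives $p$-dimensional complex manifolds with arbitrarily high order of contact. This is excluded by proposition \ref{order}. The codimension of $M$ is positive because $\dim N_x\ge p$.

In case (c), let $\cM$ be constant. The function $f=|\mu|$ is smooth near $x$, and $W_q\ge cf^{-m}$. Suppose that the real Hessian of $f$ on $\partial X$ has a kernel of dimension at least two at $x$. Since $f\ge0$, Taylor's formula gives $f\le C(|\xi|^2+|\eta|^4)$ in suitable coordinates $(\xi,\eta)\in\mathbb R^{2m-1}\times\mathbb R^2$. But $(|\xi|^2+|\eta|^4)^{-m}$ is not integrable near $0$. So the Hessian has rank at least $2m$. Hence $2m$ first derivatives of $f$ cut out a smooth curve $M$ that contains the zeros of $f$, and $T^{1,0}M=0$.
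\end{proof}

The next construction follows the stratum by stratum scheme of Catlin \cite{Ca2}. The additional point is the control of $I_q$.

\begin{prop}\label{fix}
For every smooth real $(1,1)$-form $\gamma$ on $X$ and every $\eps>0$ there is a smooth function $g$ with $\|g\|_{C^1}<\eps$ such that $\gamma+\ddb g$ is admissible on $\Sigma$ and
\[
|I_q(\gamma+\ddb g)-I_q(\gamma)|<\eps .
\]
\end{prop}

\begin{proof}
We treat one piece $\Sigma_0$ at a time. The set of its points where $\gamma$ is not admissible is compact. If it is not empty, then $\cM$ has a maximum $\Lambda$ on it, attained on a compact subset $F$.

Cover $F$ by finitely many sets $U_l$ as in lemma \ref{strata}, centered on $F$ and disjoint from the other pieces. Let $f_l$ be the sum of the squares of a set of defining functions of $M_l$ in $U_l$. Choose $\zeta_l\in C_c^\infty(U_l)$ without common zero on $F$, and put $f=\sum\zeta_l^4f_l\ge0$.

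Let $E=\{y\in\Sigma_0:\cM(y)\ge\Lambda\}$. By (i) and (ii), $E\cap U_l\subset M_l$. So on $E$ we have $f=0$ and $\ddb f=\sum\zeta_l^4\ddb f_l\ge0$. The kernel of $\ddb f_l$ on $M_l$ is $T^{1,0}M_l$. Hence, at $y\in F$, the form $\ddb f|_{N_y}$ has fewer than $p$ zero eigenvalues. By compactness there is $A>0$ such that $\gamma\pm A\,\ddb f$ is admissible on $F$. It is also admissible on $E\setminus F$, where $\gamma$ already was.

Take $\theta\in C_c^\infty(\mathbb R)$ with $\theta(s)=s$ near $0$, and set $g_\tau=\pm A\tau\,\theta(f/\tau)$. Then
\[
\ddb g_\tau=\pm A\big(\theta'(f/\tau)\,\ddb f+\tau^{-1}\theta''(f/\tau)\,i\partial f\wedge\db f\big).
\]
This equals $\pm A\,\ddb f$ on $E$. Since $f\ge0$, we have $|df|^2\le Cf$. So $\|g_\tau\|_{C^1}=O(\sqrt\tau)$, and $\ddb g_\tau$ is bounded uniformly in $\tau$. As $\tau\to0$ it tends to zero at every point outside $\bigcup M_l$, hence almost everywhere on $X$ and on $\partial X$. Lemma \ref{lem:W}(i) and dominated convergence give $I_q(\gamma+\ddb g_\tau)\to I_q(\gamma)$.

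The new form can fail to be admissible on $\Sigma_0$ only where $\cM<\Lambda$. We repeat the construction, allowing an error $2^{-j}\eps$ at the $j$th step. By the well-ordering, the process stops after finitely many steps.
\end{proof}

\section{The boundary layer}\label{layer}

\subsection{The basic estimate}
Let $U$ be a boundary patch with an orthonormal frame $Z_1,\dots,Z_n$ such that $Z_j\rho=0$ for $j<n$. Let $S$ be spanned by $Z_1,\dots,Z_s$, where $s<n$. For a $(0,q)$-form $u$ and a real $(1,1)$-form $\gamma$, put
\[
B_S(\gamma;u)=\sideset{}{'}\sum_{|I|=q-1}\sum_{i,j}\gamma_{ij}u_{iI}\overline{u_{jI}}-\sum_{j\le s}\gamma_{jj}|u|^2 .
\]
The normal part $u_N$ consists of the components that contain the index $n$. We call $u$ \emph{tangential} if $u_N=0$. The next inequality goes back to H\"ormander \cite{Ho}; for this form of it see \cite[Proposition 3.1]{KZ}.

\begin{lem}\label{basic}
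Suppose that $B_S(\cL;\cdot)\ge0$ on tangential forms along $U\cap\partial X$. Then
\[
\int_XB_S(\Theta_E;u)\,\omega_n\le2Q(u)+C\|u\|^2
\]
for every hermitian line bundle $E$ with curvature $\Theta_E$, and every $E$-valued form $u$ in the domain of $Q$ supported in $U$. The constant $C$ does not depend on $E$ or its metric.
\end{lem}

\begin{proof}
We may take $u$ smooth. Let $\varphi$ be the local weight and $Z_j^\varphi=e^\varphi Z_je^{-\varphi}$. The integration by parts of \cite[Section 3.1]{Ho} gives, with a fixed positive density on $\partial X$,
\[
2Q(u)+C\|u\|^2\ge\sum_j\|\overline Z_ju\|^2+\int_XB_0(\Theta_E;u)+\int_{\partial X}B_0(\cL;u)+\mathcal R .
\]
For $j\le s$ it also gives
\[
\|\overline Z_ju\|^2=\|Z_j^\varphi u\|^2-\int_X(\Theta_E)_{jj}|u|^2-\int_{\partial X}\cL_{jj}|u|^2+\mathcal R .
\]
Here $\mathcal R$ denotes a sum of terms $O(\|u\|^2)$ and $\re(\overline Z_ju_I,a\,u_J)$, with $a$ smooth and independent of $\varphi$. When $j\le s$, the tangential derivative in such a term can be moved to the other factor, where it becomes $Z_j^\varphi$. So the total error is at most
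\[
\sum_{j\le s}\|Z_j^\varphi u\|^2+\sum_{j>s}\|\overline Z_ju\|^2+C\|u\|^2 .
\]
The boundary terms add up to $\int_{\partial X}B_S(\cL;u)\ge0$.
\end{proof}

Suppose that $S$ is spanned by eigenvectors of $\cL$ at a boundary point. Then the eigenvalues of $B_S(\cL;\cdot)$ on tangential forms are
\[
\sum_{j\in J\setminus S}\mu_j-\sum_{j\in S\setminus J}\mu_j,\qquad|J|=q .
\]
At a point outside $\Sigma$, take $S$ to be the negative eigenspace. All these numbers are then positive, and $B_S(\cL;\cdot)$ stays positive nearby.

Near a point of $\Sigma$, take the bundle $S$ of section \ref{setup}. The numbers are non-negative. They vanish exactly when $J$ arises from $S$ by adding (sign $+$) or removing (sign $-$) $p$ null directions. On this kernel, the eigenvalues of $B_S(\gamma;\cdot)$ are the sums of $p$ eigenvalues of $\pm\gamma|_N$.

We fix a finite cover of $\partial X$ by slightly shrunken patches $(U_l,S_l)$ of these two kinds, and a subordinate partition of unity. We also fix a smooth convex function $\chi$ that vanishes on $(-\infty,-1]$ and has $\chi'(0)=1$ and $\chi''(0)>0$. Put $\chi_{R,\tau}=R\tau\chi(\rho/\tau)$, so that
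\begin{equation}\label{chi}
\ddb\chi_{R,\tau}=R\chi'(\rho/\tau)\,\ddb\rho+R\tau^{-1}\chi''(\rho/\tau)\,i\partial\rho\wedge\db\rho .
\end{equation}

\begin{lem}\label{pos}
Let $\gamma$ be $A$-admissible on $\Sigma$. For all large $R$, all $b\ge0$ and all $\tau$ small in terms of $R$ and $b$, there are $c>0$ and a neighborhood of $\partial X$ on which, for all $l$,
\[
B_{S_l}(\gamma+\ddb\chi_{R,\tau};u)\ge(A+c)|u|^2+b|u_N|^2 .
\]
\end{lem}

\begin{proof}
On tangential forms, $B_{S_l}(\cL;\cdot)$ is semi-positive and $B_{S_l}(\gamma;u)-A|u|^2$ is positive on its kernel. By compactness, $B_{S_l}(\gamma+R\cL;u)-A|u|^2$ is positive definite on tangential forms along $\partial X$ when $R$ is large. On $\partial X$, the last term of \eqref{chi} contributes a positive multiple of $\tau^{-1}|u_N|^2$. For small $\tau$ this dominates all terms that involve $u_N$. The inequality extends to a neighborhood by continuity.
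\end{proof}

\subsection{The Hodge theorem}

\begin{prop}\label{hodge}
For any hermitian holomorphic line bundle $E$, the Laplacian on $E$-valued $(0,q)$-forms has compact resolvent, and its kernel is isomorphic to $H^{0,q}(X,E)$.
\end{prop}

\begin{proof}
Let $A>0$. Apply proposition \ref{fix} to a form that equals $\mp A\omega$ near each piece. We get $g$ with $\|g\|_{C^1}\le1$ such that $\ddb g$ is $A$-admissible. Multiply the metric of $E$ by $e^{-\varphi}$, where $\varphi=g+\chi_{R,\tau}$ and $\tau$ is so small that $|\varphi|\le2$. This changes $\db^*u$ by at most $C|u|+CR|u_N|$ pointwise. For $u$ supported close enough to $\partial X$, lemmas \ref{basic} and \ref{pos} give, in the original norms,
\[
A\|u\|^2+b\|u_N\|^2\le C\big(Q(u)+\|u\|^2+R^2\|u_N\|^2\big),
\]
where $C$ is independent of $A$, $R$, $b$ and $\tau$. Choose $b=CR^2$. Since $A$ is arbitrary, a cut-off and interior ellipticity yield the compactness estimate
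\[
\|u\|^2\le\eps\big(Q(u)+\|u\|^2\big)+C_\eps\|u\|_{-1}^2\qquad\text{for all }\eps>0 .
\]
By the theorem of Kohn and Nirenberg \cite{KN}, this estimate implies that the resolvent is compact, and that $u$ is smooth up to the boundary whenever its Laplacian is. Hence the Hodge decomposition holds among forms smooth up to the boundary.
\end{proof}

\subsection{Low energy forms}
We use Demailly's spectral theorem \cite{De}, see also \cite[Section 3.2.2]{MM}. Let $V$ be a smoothly bounded open set, relatively compact in the interior of $X$. Let $\cN_V^q(k,\lambda)$ be the number of Dirichlet eigenvalues at most $\lambda k$ on $L^k$-valued $(0,q)$-forms over $V$. Then
\begin{equation}\label{dem}
\lim_{\lambda\downarrow0}\limsup_k\frac{\cN_V^q(k,\lambda)}{k^n}=\lim_{\lambda\downarrow0}\liminf_k\frac{\cN_V^q(k,\lambda)}{k^n}=\frac1{(2\pi)^n}\int_VD_q(\Theta)\,\omega_n .
\end{equation}
Let $\cN^q(k,\lambda)$ be the corresponding number for the $\db$-Neumann problem on $X$. We compare the two by the localization argument of \cite[Section 3.2]{MM}. A change of the fiber metric near the boundary is also used in \cite{LMW}.

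\begin{prop}\label{count}
For every $\eps>0$ there is a smooth fiber metric on $L$ such that, for all small $\lambda>0$, its counting function satisfies $|k^{-n}\cN^q(k,\lambda)-I_q(\Theta)|<\eps$ for large $k$.
\end{prop}

\begin{proof}
By proposition \ref{fix} we may assume that $\Theta$ is admissible. Use the metric $\phi+\chi_{R,\tau}$, with curvature $\Theta'$, where $R$ and $\tau$ are as in lemma \ref{pos} with $A=b=0$.

First we compute its Morse integral. In the layer $-\tau<\rho<0$, put $\rho=\tau s$, and multiply the last row and column of the matrix of $\Theta'$ by $\sqrt\tau$. This preserves the index and multiplies the determinant by $\tau$. By \eqref{chi}, as $\tau\to0$ the resulting matrix converges uniformly to the block diagonal matrix with blocks $\Theta|_H+R\chi'(s)\cL$ and $R\chi''(s)|Z_n\rho|^2$. In the layer, $\omega_n=(1+o(1))|Z_n\rho|^{-2}\tau\,ds\,d\sigma$. The substitution $t=R\chi'(s)$ therefore gives
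\[
\lim_{\tau\to0}\int_XD_q(\Theta')\,\omega_n=\int_XD_q(\Theta)\,\omega_n+\int_{\partial X}\int_0^RD_q(\Theta|_H+t\cL)\,dt\,d\sigma .
\]
So we can fix $R$ large and $\tau$ small such that $(2\pi)^{-n}\int_XD_q(\Theta')\,\omega_n$ is within $\eps/2$ of $I_q(\Theta)$.

By lemmas \ref{basic} and \ref{pos} there is a neighborhood of $\partial X$ such that, for large $k$, all $L^k$-valued forms supported in it satisfy $k\|u\|^2\le CQ(u)$. Let $\zeta$ be a cut-off function supported in this neighborhood and equal to one near $\partial X$. If $u$ is a combination of eigenforms with eigenvalues at most $\lambda k$, then $Q(\zeta u)$ and $Q((1-\zeta)u)$ are at most $(2\lambda k+C)\|u\|^2$. For small $\lambda$ and large $k$ it follows that $\|\zeta u\|\le\frac12\|u\|$, and then that
\[
Q((1-\zeta)u)\le9\lambda k\,\|(1-\zeta)u\|^2 .
\]
For any $V$ containing the support of $1-\zeta$, the min-max principle now gives
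\[
\cN_V^q(k,\lambda)\le\cN^q(k,\lambda)\le\cN_V^q(k,9\lambda).
\]
Apply \eqref{dem} to $\Theta'$, with $V$ nearly all of $X$.
\end{proof}

\subsection{End of the proof of theorem \ref{main}}
By proposition \ref{hodge}, $h^q(L^k)$ is finite and is at most $\cN^q(k,\lambda)$, whatever the fiber metric. Proposition \ref{count} gives $\limsup k^{-n}h^q(L^k)\le I_q(\Theta)+\eps$ for every $\eps>0$. \qed

\begin{rem}\label{three}
Let $n=3$, $q=1$ and let $W_1$ be integrable. Then $\det\cL\ge0$, so $\kappa_1\le|\operatorname{tr}\cL|$ and $1/|\operatorname{tr}\cL|$ is integrable. A smooth function with integrable inverse cannot change sign on a connected manifold, as one sees by integrating along a tube of paths from a positive to a negative value. Hence $\cL$ is semi-definite on each component of $\partial X$.
\end{rem}

\part{The strong Morse inequalities, holomorphic sections and examples}

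\section{The strong Morse inequalities}

In degree $n$ the boundary term of \eqref{I} is zero.

\begin{thm}\label{strong}
Let $W_q$ be integrable. If $\partial X$ is weakly pseudoconvex, then
\[
\sum_{j=q}^n(-1)^{j-q}h^j(L^k)\le k^n\sum_{j=q}^n(-1)^{j-q}I_j(\Theta)+o(k^n).
\]
If $\partial X$ is weakly pseudoconcave, the same holds with both sums taken over $0\le j\le q$.
\end{thm}

\begin{proof}
For the degrees $j\le m$ in question we have $W_j\le W_q$, and a form that is admissible in degree $q$ is admissible in degree $j$. In degree $n$ there are no tangential forms, and section \ref{layer} applies with nothing to check. The convergence in proposition \ref{fix} holds in all these degrees at once. So one fiber metric satisfies proposition \ref{count} for all of them.

Let $e^j$ be the number of eigenvalues in $(0,\lambda k]$ on $\db$-closed $(0,j)$-forms. Since $\db$ maps the coclosed eigenforms with a given non-zero eigenvalue isomorphically onto the closed ones in the next degree,
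\[
\cN^j(k,\lambda)=h^j(L^k)+e^j+e^{j+1},\qquad e^0=e^{n+1}=0 .
\]
So the alternating sum of the $\cN^j$ exceeds that of the $h^j$ by $e^q\ge0$ in the first case and by $e^{q+1}\ge0$ in the second.
\end{proof}

\section{Holomorphic sections for an arbitrary boundary}

We now assume only the hypothesis of theorem \ref{sections}. In the K\"ahler case we take $\omega$ to be K\"ahler. The basic estimate is not available, and we replace it by a maximum principle. This is obtained by comparison with an auxiliary Monge--Amp\`ere equation, a method familiar from $L^\infty$ estimates \cite{GPT}.

In the interior of $X$ consider the fiber metric $\phi_\eps=\phi-\eps\log(-\rho)$. With $t=\eps/|\rho|$, its curvature is
\[
\Theta_\eps=\Theta+t\,\ddb\rho+\eps\rho^{-2}\,i\partial\rho\wedge\db\rho .
\]

\begin{lem}\label{mass}
For small $\eps,\eta>0$ the function $f=D_0(\Theta_\eps+\eta\omega)$ is integrable on $X$. Under \eqref{log}, so is $f\log^{n+1}(2+f)$. Moreover,
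\[
\limsup_{\eps\to0}\frac1{(2\pi)^n}\int_XD_0(\Theta_\eps)\,\omega_n\le I_0(\Theta).
\]
\end{lem}

\begin{proof}
Work in a collar $\{|\rho|<a\}$, with $\eps\le a$, fibered over $\partial X$. At a point above $x$, the tangential block of $\Theta_\eps+\eta\omega$ is at most $(\Theta+\eps'\omega)|_{H_x}+t\cL_x$, where $\eps'=\eta+Ca$. The normal entry is $\eps\rho^{-2}|Z_n\rho|^2+O(1+t)$. The determinant of a positive matrix is at most the product of the determinants of its diagonal blocks, and $D_0$ is monotone. Since $dt=\eps\rho^{-2}d\rho$ and $t\,d\rho=|\rho|\,dt$, we get
\[
f\omega_n\le D_0\big((\Theta+\eps'\omega)|_H+t\cL\big)\big((1+Ca)\,dt+C\,d\rho\big)\,d\sigma .
\]
Where $|\rho|\le\eps$ we have $d\rho\le\eps\,dt$. Where $|\rho|\ge\eps$ we have $t\le1$, so the term with $d\rho$ contributes at most $Ca$ to the integral. This proves the integrability statements when $\eps'\le\eps_0$, because $f\le C_\eps(1+t)^{n+1}$.

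For the last statement take $\eta=0$. Outside the collar $\Theta_\eps\to\Theta$ uniformly. Let $\eps\to0$ and then $a\to0$, using dominated convergence.
\end{proof}

\begin{lem}\label{max}
For each small $\eps>0$ there are a compact set $K$ in the interior of $X$ and a constant $C$ with the following property. If $k>2n/\eps$ and $s\ne0$ is a square integrable holomorphic section of $L^k$, then $u=k^{-1}\log|s|^2_{k\phi_\eps}$ satisfies
\[
u\le\sup_Ku+C-\tfrac\eps2\log(-\rho).
\]
\end{lem}

\begin{proof}
The mean value inequality gives $|s|_{k\phi}^2=O(|\rho|^{-2n})$, so $u\to-\infty$ at the boundary. Off the zeros of $s$ we have $\ddb u=-\Theta_\eps$. Let $\eta$ and $f$ be as in lemma \ref{mass}. We take $K=\{\rho\le-a\}$, with $a$ small and independent of $s$ and $k$, and write $Y=\{-2a<\rho<0\}$.

\emph{The general case.} Take finitely many coordinate balls $B=\{|z|<3\}$ whose unit balls cover $\partial X$. Choose $0<b<1$ with $b\,\ddb|z|^2\le\eta\omega$ on each of them. For smooth $F>0$ on $\overline B$, the problem
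\[
(\ddb v)^n=F\omega^n,\qquad v|_{\partial B}=0,
\]
has a smooth plurisubharmonic solution \cite{CKNS}. By Ko\l odziej's estimate \cite{Ko}, $\sup|v|\le C\|F\|^{1/n}$, where the norm is that of the Orlicz space $L\log^{n+1}L$. By lemma \ref{mass} we may thus choose $a$ so small that $F\le(f+1)1_Y+a$ implies $-b<v\le0$.

Suppose that $\sup u=u(x_0)>\sup_Ku+1$. Then $E=\{u\ge u(x_0)-1\}$ is a compact subset of $Y$, and $x_0$ lies in the unit ball of some $B$. Choose $F$ as above with $F>f$ on $E\cap\overline B$. The function $u+v-b|z-x_0|^2$ exceeds $u(x_0)-b$ at $x_0$. It does not do so outside $E$ or where $|z-x_0|\ge1$. So it has a local maximum at a point of $E$. At that point
\[
0\le\ddb v\le\Theta_\eps+\eta\omega,
\]
whence $F\le f$, a contradiction. Thus $u\le\sup_Ku+1$.

\emph{The K\"ahler case.} Choose $a$ with $\int_Y(f+1)\,\omega^n<\eta^n\int_{X'}\omega^n$. The set $E=\{u\ge\sup_Ku,\ \rho\ge-a\}$ is compact in $Y$. So there is a smooth $F>0$ on $X'$ with $F>f$ on $E$ and $\int F\omega^n=\eta^n\int\omega^n$. By Yau's theorem \cite{Ya} there is a smooth $v$ with
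\[
\eta\omega+\ddb v>0,\qquad(\eta\omega+\ddb v)^n=F\omega^n,\qquad\sup v=0 .
\]
If the maximum of $u+v$ were larger than $\sup_Ku$, it would be attained on $E$. There $\eta\omega+\ddb v\le\Theta_\eps+\eta\omega$, which again gives $F\le f$. Hence $u\le\sup_Ku-v$.

There are constants $\alpha,C>0$, depending only on $(X',\omega)$, such that $\int e^{-\alpha v/\eta}\omega^n\le C$ \cite{Ti}. By Jensen's inequality, the mean of $-v$ over a coordinate ball of radius $c|\rho(x)|$ about $x$ is at most $C+(2n\eta/\alpha)\log(1/|\rho(x)|)$. On this ball $\ddb u\ge-C\rho(x)^{-2}\omega$, so $u(x)$ is at most the mean of $u$ plus $C$. It remains to choose $\eta\le\alpha\eps/4n$ at the outset.
\end{proof}

\begin{proof}[Proof of theorem \ref{sections}]
Fix a small $\eps$ and measure sections with the metric $\phi_{2\eps}$. This adds $\eps\log(-\rho)$ to $u$. So lemma \ref{max} gives $a'>0$ such that
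\[
|s|^2\le e^{-k}\sup_K|s|^2\quad\text{on }\{\rho>-a'\},
\]
for all large $k$ and all $s$. The mean value inequality on balls of radius $k^{-1/2}$ gives $\sup_K|s|^2\le Ck^n\|s\|^2$.

Let $\zeta$ be a cut-off function with compact support in the interior, equal to one on $\{\rho\le-a'\}$. Then $s\mapsto\zeta s$ is injective, and $\|\db(\zeta s)\|^2\le Ck^ne^{-k}\|\zeta s\|^2$ for large $k$. By the min-max principle and \eqref{dem}, the space of sections has dimension at most
\[
k^n(2\pi)^{-n}\int_XD_0(\Theta_{2\eps})\,\omega_n+o(k^n).
\]
Now let $\eps\to0$ and use lemma \ref{mass}.
\end{proof}

\section{Examples}

\subsection{Boundaries with flat points}
Write the points of $\C^n$ as $(x',x_{2n})\in\mathbb R^{2n-1}\times\mathbb R$. For an integer $a\ge2$ consider the convex body
\[
X_a=\{|x'|^{2a}+x_{2n}^2\le1\}.
\]
Its Levi form vanishes at the two points where $x'=0$, so $Z(q)$ fails there for every $q\le n-1$. All the Levi eigenvalues are comparable to $|x'|^{2a-2}$. Hence, for $q\ge1$, the function $W_q$ is comparable to $|x'|^{2-2a}$, and is integrable exactly when $a\le n$.

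For such $a$, theorems \ref{main} and \ref{strong} apply in degrees $1\le q\le n-1$ to any manifold with this boundary, for instance to a blow-up of $X_a$ in the interior. They apply in degrees $0\le q\le n-2$ to any compact manifold with a hole of this shape.

\subsection{Proof of theorem \ref{counter}}
Let $\Gamma$ be a group of automorphisms of the unit disc $\Delta$ such that $C_0=\Delta/\Gamma$ is a compact Riemann surface and the action is free. With the diagonal action, set
\[
X=(\Delta\times\overline\Delta)/\Gamma\subset(\Delta\times\mathbb P^1)/\Gamma .
\]
This is a disc bundle over $C_0$ with Levi-flat boundary in a ruled surface. Its function theory, and the scarcity of smooth CR sections on related disc bundles, are studied by Adachi \cite{A1,A2}. Let $L$ be the pull-back of the canonical bundle of $C_0$, with the Poincar\'e metric. Then $\Theta\ge0$ on $X$ and $\Theta>0$ on $H$, while $\cL=0$. So $I_1(\Theta)=0$, and the boundary term vanishes for all forms close to $\Theta$.

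We claim that a holomorphic section $f(z,w)\,dz^k$ of $L^k$ that is smooth up to the boundary does not depend on $w$. Squaring, we may assume $k=2l$. Put $g=(w-z)^{2l}f$. Since $(\gamma w-\gamma z)^2=\gamma'(w)\gamma'(z)(w-z)^2$ for $\gamma\in\Gamma$, the expression $g\,dz^l\,dw^{-l}$ is invariant. By Bol's identity for M\"obius maps, so is $G\,dz^l\,dw^{l+1}$, where $G=\partial_w^{2l+1}g$.

The metrics $|dz|/(1-|z|^2)$ and $(1-|z|^2)|dw|/|1-\bar zw|^2$ are invariant, and they are smooth and positive up to $|w|=1$. As $X$ is compact,
\[
|G(z,w)|\le C(1-|z|^2)\,|1-\bar zw|^{-2l-2}.
\]
For fixed $|w|<1$, the maximum principle in $z$ gives $G=0$. So $g$ is a polynomial in $w$ of degree at most $2l$ that is divisible by $(w-z)^{2l}$. This proves the claim.

Let $s_0$ be a non-zero holomorphic one-form on $C_0$, and let $X_0$ be the fiber over one of its zeros. Any polynomial $P(w)$ on $X_0$ extends to a smooth section $\widetilde P$ of $L^{k+1}$, depending linearly on $P$, that is holomorphic near all the fibers where $s_0=0$. Then $\db\widetilde P/s_0$ is a smooth closed form with values in $L^k$. If it equals $\db v$ with $v$ smooth on $X$, then $\widetilde P-s_0v$ is a holomorphic section that restricts to $P$ on $X_0$. By the claim, $P$ is constant. Hence $h^1(L^k)=\infty$.

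For general $n$ and $q$, take the product with an abelian variety $Y$ of dimension $n-2$. Equip $Y$ with a line bundle $L_Y$ of constant non-degenerate curvature of index $q-1$, and use the product of the two bundles. The curvature is degenerate on $X\times Y$, and on $H$ it is non-degenerate of index $q-1$. This gives the assertions about $I_q$. Finally, $H^{q-1}(Y,L_Y^k)\neq0$. Multiplication by a non-zero class embeds $H^{0,1}(X,L^k)$ in the cohomology of degree $q$ of the product, since integration over $Y$ against a Serre dual class is a left inverse. \qed

\end{document}
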